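\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euM}{\mathfrak M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ga}{\mathbf a}
\newcommand{\gb}{\mathbf b}
\newcommand{\gc}{\mathbf c}
\newcommand{\gd}{\mathbf d}
\newcommand{\up}[1]{\lceil #1\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Ambiguous Ideals in Degree $8$]{Ambiguous Ideals in Cyclic Extensions of Degree $8$: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elder described the Galois module structure of the ideals in cyclic $2$-extensions of $2$-adic fields with inertia group of order at most $8$. We give a short proof by decomposing a pair of ideals in a quartic extension. Elder's tables turn out to omit a module. We give a counterexample to the tables as printed and prove the theorem, in its original generality, with corrected multiplicities. Twenty-four indecomposable modules suffice.
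\end{abstract}
\maketitle

\section{Introduction}

An ideal in a Galois extension is \emph{ambiguous} if it is stable under the Galois group. It is then an integral representation of that group, and one would like to name its indecomposable summands. Two things make this difficult.

\smallskip
\noindent{\bf Wild Ramification}. By Noether's theorem \cite{Noe}, the ring of integers of a local extension is free over the group ring exactly when ramification is tame. In wild extensions other modules must occur.

\smallskip
\noindent{\bf Integral Representations}. The groups $C_p$ and $C_{p^2}$ have finitely many indecomposable lattices, but $C_{p^3}$ has infinitely many \cite{HR}. Those for $C_8$ were classified by Yakovlev \cite{Jak}.

\smallskip
\noindent{\bf Topic}. Elder \cite{Eld06} found that ideals in $C_8$-extensions involve only finitely many of these lattices, with multiplicities that depend only on ramification. His argument follows changes of basis through eight cases, each with eight sets of basis elements. We give a shorter proof of his main result, \cite[Thm 1.1]{Eld06}. One change in the statement is unavoidable: with the tables printed in \cite{Eld06} the theorem is false (see \S1.2), so the module $\euM_3$ below is a corrected one. The hypotheses are unchanged.

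\subsection{Local Question, Answer}
Let $K_0$ be a finite extension of $\Q_2$, with absolute ramification index $e$ and maximal unramified subfield $T$. Let $K_n/K_0$ be cyclic of degree $2^n$, with group $G=\langle\sigma\rangle$ and first ramification group $G_1$. Write $\euP_n$ for the maximal ideal of $K_n$.

\begin{thm}\label{main}
Suppose that $|G_1|=2^s$ with $s\in\{1,2,3\}$, and let $b_1<\dots<b_s$ be the lower ramification breaks of $G_1$. Then for every $i\in\Z$ and every field $k$ with $\Q_2\subseteq k\subseteq T$ there is an isomorphism of $\euO_k[G]$-modules
\[
\euP_n^i\cong\euO_k[G]\otimes_{\Z_2[G_1]}\euM_s(i,b_1,\dots,b_s)^{[T:k]},
\]
where $\euM_s$ is defined as follows.
\end{thm}

\subsubsection{The modules $\euM_s$}
Script letters denote the modules of Appendix A, for which we keep Elder's names. First,
\[
\euM_1=(\cR_0\oplus\cR_1)^{h}\oplus\Z_2[C_2]^{e-h},\qquad h=\up{(i+b_1)/2}-\up{i/2}.
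\]
For $s\ge2$, the extension has \emph{Type I} if $b_2+2b_1>4e$ and \emph{Type II} if $b_2+2b_1<4e$. Equality does not occur. Put $n_0=\up{i/4}$, $n_1=\up{(i+2b_1)/4}$, $n_2=\up{(i+b_2)/4}$ and $n_3=\up{(i+b_2+2b_1)/4}$. Then
\[
\euM_2=\cI^{n_2-n_1}\oplus
\begin{cases}
\cH^{n_0+e-n_2}\oplus\cM^{n_3-n_0-e}\oplus\cL^{n_1+e-n_3}&\text{in Type I},\\
\cH^{n_3-n_2}\oplus\cG^{n_0+e-n_3}\oplus\cL^{n_1-n_0}&\text{in Type II}.
\end{cases}
\]
For $s=3$ we use the constants
\begin{gather*}
a=\up{\tfrac{i-2b_2}{8}},\quad b=\up{\tfrac{i-2b_2-4b_1}{8}},\quad
c=\up{\tfrac{i-4b_2}{8}},\quad d=\up{\tfrac{i-4b_2-4b_1}{8}},\quad
w=\up{\tfrac{i-2b_2-2b_1}{8}},\\
p=\up{\tfrac{i+b_3-6b_1}{8}}-e,\qquad q=\up{\tfrac{i+b_3-4b_1}{8}}-e,\qquad
r=\up{\tfrac{i-2b_2-6b_1}{8}}.
\end{gather*}
Let $[x,x')$ denote the set of integers $m$ with $x\le m<x'$. Define $J_l$ for $l\in\Z$ by $J_{l+4}=J_l-e$ and
\[
\begin{array}{l|cccc}
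&J_1&J_2&J_3&J_4\\\hline
\text{Type I}&[b,d+e)&[c,b)&[a-e,c)&[d,a-e)\\
\text{Type II}&[b,a)&[c,b)&[d,c)&[a-e,d)
\end{array}
\]
Define $\bar a,\bar b,\bar c,\bar d,\bar w,\bar J_l$ in the same way, with $i+b_3$ in place of $i$. Put $S=[b,w)$ and $\bar S=[\bar b-e,\bar w-e)$. The module $\euM_3$ is built in three steps.

\smallskip
\noindent(1) Take $|J_l\cap\bar J_{l'}|$ copies of the module in row $l$ and column $l'$ of Table 1.

\smallskip
\noindent{\bf Table 1.}
{\small\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccc}
\text{I}&3&4&5&6&7&8\\\hline
1&\cH_{1,2}&\cH_2&\cH&&&\\
2&&&\cI_2&\cI&&\\
3&&&&\cL_3&\cL&\\
4&&&&&\cM_1&\cM
\end{array}
\qquad
\begin{array}{c|cccccc}
\text{II}&3&4&5&6&7&8\\\hline
1&\cH_{1,2}&\cH_1&\cH&&&\\
2&&\cI_1&\cI_2&\cI&&\\
3&&\cL_1&\cL_2&\cL_3&\cL&\\
4&&\cG_1&\cG_2&\cG_3&\cG_4&\cG
\end{array}
\]}

\noindent(2) In Type II, replace
\[
\begin{array}{lll}
h_1=|S\cap[\bar a-e,p)|&\text{copies of }\cH_1\oplus\cL_3&\text{by copies of }\cH_1\cL,\\
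h_2=|S\cap[p,q)|&\text{copies of }\cH_1\oplus\cG_4&\text{by copies of }\cH_1\cG,\\
h_3=|\bar S\cap[c,r)|&\text{copies of }\cI_2\oplus\cG_4&\text{by copies of }\cI_2\cG.
\end{array}
\]

\noindent(3) Add copies of $\cR_3$ until the $\Z_2$-rank is $8e$.

\subsection{Discussion}\mbox{}

\smallskip
\noindent{\bf The Correction}. The module $\cI_2\cG$ is not among the twenty-three listed in \cite{Eld06}. Here is a counterexample to the tables given there. It does not rely on Theorem \ref{main}.

Let $K_0=\Q_2(\sqrt2)$, so that $e=2$, and let $U^j$ be its higher unit groups. The units $\epsilon=1+\sqrt2$, $-1$, $-\epsilon^2$, $5$ have levels $1,2,3,4$, and squaring maps $U^j$ isomorphically onto $U^{j+2}$ for $j\ge3$. Hence $U^1=\langle-1\rangle\times\epsilon^{\Z_2}\times5^{\Z_2}$. Let $\chi$ be a character of $K_0^\times$ that is trivial on $\sqrt2,-1,5$ and has $\chi(\epsilon)$ of order $8$. The groups $\chi(U^1),\dots,\chi(U^6)$ have orders $8,4,4,2,2,1$. By class field theory, $\chi$ defines a fully ramified $C_8$-extension $K_3/K_0$ with upper breaks $1,3,5$ and lower breaks $1,5,13$.

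This is Case $C$ of \cite{Eld06}, and for $i=1$ the tables there give $\euP_3\cong\cG_4\oplus\cI_2$. For $A=\cG_4\oplus\cI_2$ the module $(\sigma^4+1)A/2A^{\sigma^4}$ is a direct sum of two nonzero modules. For $A=\euP_3$ it is $\euP_2^7/\euP_2^9$, by \eqref{trace} below. This has order $4$, and $\sigma$ acts on it nontrivially because $7$ is odd and $b_1=1$. So it is indecomposable, a contradiction. Theorem \ref{main} gives $\euP_3\cong\cI_2\cG\oplus\cR_3$.

The omission arises in \cite[\S3.3.4]{Eld06}, where $(\sigma-1)(\sigma^2+1)\alpha_{m-t}$ is added to $(\sigma^2+1)\alpha_m$. In rows such as $C(8)$ the basis contains \emph{half} of $(\sigma^2+1)\alpha_m$, and half of the added term need not lie in the ideal.

\smallskip
\noindent{\bf Earlier Work}. Degrees $p$ and $p^2$ were treated in \cite{RVM} and \cite{Eld95}. Rings of integers in degree $p^n$ were treated in \cite{EM} and \cite{Eld02}, for large $b_1$. For related results on induction from $G_1$, see \cite{Miy}.

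We borrow several ideas from \cite{Eld06}: bases chosen by valuation, the use of Nakayama's Lemma on the trace, the relations \eqref{rel1} and \eqref{rel2} (his Lemmas 3.2 and 3.3), and the substitution $g_m$ of \S3.4.1. Everything we need of these is proved here. Viewing a lattice as an extension of a cyclotomic module by its fixed part is the classical method of \cite{HR}. The descent in \S2.4 is the Noether--Deuring argument.

\smallskip
\noindent{\bf What Is Simpler}. The ideal $\euP_3^i$ is determined by two ideals of $K_2$, so we never construct elements of $K_3$ or order their valuations. In Type I, which includes stable ramification, one more application of Nakayama's Lemma splits both ideals at once. In Type II they split into blocks of rank at most three over the group algebra of $C_4$, and each block is handled by at most two elementary matrices. The eight cases play no part in the proof, and degree $4$ is a special case of the same argument.

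\subsection{Organization of Paper}
In \S2 we prove two algebraic lemmas, settle even breaks and $s=1$, and reduce to fully ramified extensions. The remaining cases are proved in \S3. Appendix A defines and identifies the modules. Appendix B evaluates the multiplicities in Elder's eight cases and is not needed for the proof.

\section{Preliminary Results}
Put $W=\euO_T$. Unmarked tensor products are over $\Z_2$. Except in \S2.4 the extension is fully ramified, so $n=s$. Let $K_j$ be the subfield of degree $2^j$ over $K_0$, with normalized valuation $v_j$ and maximal ideal $\euP_j$. The breaks of $K_j/K_0$ are $b_1,\dots,b_j$, and that of $K_j/K_{j-1}$ is $b_j$ \cite[IV \S1]{Ser}. By \cite[V \S3, Lemma 4]{Ser},
\begin{equation}\label{trace}
\euP_j^i\cap K_{j-1}=\euP_{j-1}^{\up{i/2}},\qquad
\operatorname{Tr}_{K_j/K_{j-1}}\euP_j^i=\euP_{j-1}^{\up{(i+b_j)/2}}.
\end{equation}
The upper breaks are the integers $u_j$ given by $u_1=b_1$ and $b_{j+1}-b_j=2^j(u_{j+1}-u_j)$. They obey the following classical restrictions.

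\begin{thm}[{\cite[Prop 4.3]{Fon}, \cite{Wym}}]\label{breaks}
We have $u_1\le2e$, and $u_1$ is odd unless $u_1=2e$. If $u_j\ge e$, then $u_{j+1}=u_j+e$. If $u_j<e$, then $2u_j\le u_{j+1}\le2e$, and $u_{j+1}$ is odd unless it equals one of these bounds.
\end{thm}

In particular, either $b_j=2^je$ for all $j$, or every $b_j$ is odd and $b_j<2^je$. Also $b_2\ge2b_1$.

\subsection{Nakayama's Lemma and Pairs of Lattices}

\begin{lem}\label{cover}
Let $R$ be a commutative local ring, $F$ a free $R$-module of finite rank, and $F\to V$ a surjection. If $x_1,\dots,x_g$ is a minimal generating set of $V$, then $F$ has a basis that maps to $x_1,\dots,x_g,0,\dots,0$. Hence two surjections onto $V$ from free modules of equal rank differ by an isomorphism of those modules.
\end{lem}

\begin{proof}
Lifts of the $x_j$ are independent modulo the maximal ideal, so they extend to a basis of $F$. Subtract a suitable combination of the lifts from each of the other basis elements.
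\end{proof}

A \emph{pair} $(N,\bar N)$ consists of a lattice $N$ over a group ring and a submodule $\bar N$ with $2N\subseteq\bar N\subseteq N$. Let $\tau=\sigma^{2^{s-1}}$. To a $W[C_{2^s}]$-lattice $A$ we attach the pair $(A^\tau,(\tau+1)A)$. For $x_1,\dots,x_g\in N$, let $[N;x_1,\dots,x_g]$ be the module obtained from $N$ by adjoining generators $\ga_j$ with the relations $(\tau+1)\ga_j=x_j$.

\begin{lem}\label{pair}
Let $(N,\bar N)$ be the pair of $A$, and let $x_1,\dots,x_g\in\bar N$ represent a minimal generating set of the $W[\sigma]$-module $\bar N/2N$. Then
\[
A\cong[N;x_1,\dots,x_g]\oplus(W\otimes\cR_s)^f\quad\text{for some }f\ge0.
\]
\end{lem}

\begin{proof}
The quotient $A/N$ is torsion-free and killed by $\tau+1$. So it is free over the discrete valuation ring $W[\sigma]/(\tau+1)=W\otimes\cR_s$. The map $\tau+1$ induces a surjection $A/N\to\bar N/2N$. Choose a basis as in Lemma \ref{cover} and lift it to $A$. Since $\tau+1$ acts on $N$ as $2$, we can adjust the lifts by elements of $N$ so that their traces are exactly $x_1,\dots,x_g,0,\dots,0$. This defines a map from the right side to $A$ that is the identity on $N$ and an isomorphism modulo $N$.
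\end{proof}

Minimal generating sets of direct summands combine to give a minimal generating set of the sum. So a decomposition of the pair of $A$ yields a decomposition of $A$.

\subsection{Even Ramification Numbers}
Here $b_j=2^je$. By \eqref{trace} the pair of $\euP_s^i$ has $\bar N=2N$. Lemma \ref{pair} and induction give $\euP_s^i\cong W\otimes(\cR_0\oplus\dots\oplus\cR_s)^e$. This is $W\otimes\euM_s$. Indeed, for $s=1$ we have $h=e$. For $s=2$ we have $n_1=n_2=n_0+e$ and $n_3=n_0+2e$. For $s=3$ the sets $J_1,J_2,J_3$ are empty and $J_4=\bar J_8$.

\subsection{Odd Ramification Numbers}
Let $\pi$ be a prime element of $K_j$, and let $g\in\operatorname{Gal}(K_j/K_0)$ satisfy $v_j(g\pi/\pi-1)=\beta$ with $0<\beta<v_j(2)$. Since $gu/u\equiv1\bmod\euP_j^{\beta+1}$ for every unit $u$, we have
\begin{equation}\label{shift}
v_j((g\pm1)x)=v_j(x)+\beta\qquad\text{whenever $v_j(x)$ is odd.}
\end{equation}
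Dividing $\pi$ by its trace therefore gives $y_j\in K_j$ with
\[
\operatorname{Tr}_{K_j/K_{j-1}}y_j=1,\qquad v_j(y_j)=-b_j.
\]
Call a subset of $K_j^\times$ a \emph{valuation system} if it has exactly one member of each valuation and is stable under multiplication by $2$. Since $K_j/T$ is fully ramified, the members with valuation in $[i,i+v_j(2))$ form a $W$-basis of $\euP_j^i$.

Now let $s=1$. Choose $\gamma_m\in K_1$ with $v_1(\gamma_m)=2m-b_1$ and $\gamma_{m+e}=2\gamma_m$. By \eqref{shift} the $\gamma_m$ and $(\sigma+1)\gamma_m$ form a valuation system. So $\euP_1^i$ is a direct sum indexed by $m\in[\up{i/2},\up{i/2}+e)$. For the first $h$ indices the summand has basis $2\gamma_m,(\sigma+1)\gamma_m$, or equivalently $(\sigma\pm1)\gamma_m$, and is $W\otimes(\cR_0\oplus\cR_1)$. For the other indices it is free on $\gamma_m$. Thus $\euP_1^i\cong W\otimes\euM_1$.

\subsection{Partially Ramified Extensions}
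It suffices to prove that $\euP_s^i\cong W\otimes\euM_s$ for fully ramified extensions. To see this, let $K_n/K_0$ be as in Theorem \ref{main} and put $A=\euP_n^i$. Let $W'$ be the ring of integers of the maximal unramified subfield of $K_n$. The inertia group is $G_1$, so $W'/W$ is Galois with group $G/G_1$. The fully ramified case gives $A\cong W'\otimes\euM_s$ over $W'[G_1]$.

Let $G$ act on $W'\otimes_WA$ through the second factor. The ring $W'\otimes_WW'\cong\prod_{G/G_1}W'$ also acts, and $G/G_1$ permutes its primitive idempotents simply transitively. The idempotent belonging to the multiplication map cuts out the $W'[G_1]$-module $A$. Hence
\[
W'\otimes_WA\cong W'[G]\otimes_{W'[G_1]}A\cong W'\otimes_W\bigl(W[G]\otimes_{\Z_2[G_1]}\euM_s\bigr).
\]
Over $W[G]$, this says that $A^f\cong(W[G]\otimes_{\Z_2[G_1]}\euM_s)^f$ with $f=[G:G_1]$. The Krull--Schmidt--Azumaya Theorem \cite[\S6]{CR} lets us cancel $f$. Restricting scalars from $W$ to $\euO_k$ gives Theorem \ref{main}.

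\section{Fully Ramified Cyclic Extensions of Degree Four and Eight}

\subsection{Outline}
Assume that the breaks are odd and $s\ge2$. Write $v=v_2$. For real $x$ and $j=1,2$, let $K_j(x)=\{z\in K_j:v(z)\ge x\}$. We study the pair
\[
N=K_2(i/2),\qquad\bar N=K_2((i+b_3)/2).
\]
For $s=3$ this is the pair of $\euP_3^i$, by \eqref{trace}. For $s=2$ we \emph{define} $b_3=8e$, so that $\bar N=2N$. In \S3.2 we state the decomposition of this pair and deduce the theorem. We prove the decomposition in \S3.3 for Type I and in \S3.4 for Type II.

Besides $2b_1<b_2<4e$ and $b_3\le8e$, we use only the following facts:
\begin{align}
\text{Type I:}&\quad b_3\ge b_2+4e,\qquad 3b_2\ge4e+4b_1;\label{I}\\
\text{Type II:}&\quad b_3\ge2b_2+2b_1,\qquad b_2\ge3b_1,\qquad b_2\equiv b_1\bmod4\ \text{ if }b_2>3b_1.\label{II}
\end{align}
These follow from Theorem \ref{breaks}. In Type I, $u_2=(b_1+b_2)/2>e$ gives the first inequality. For the second, either $b_1\ge e$ and $3b_2=3b_1+6e$, or $b_1<e$ and $3b_2\ge b_2+6b_1$. In Type II we have $u_1<e$ and $u_2<2e$, which gives the claims about $b_2$. Finally $b_3-b_2\ge4\min(e,u_2)\ge b_2+2b_1$.

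\subsection{Standard Pairs}
In $\Lambda=\Z_2[\sigma]/(\sigma^4-1)$ put
\[
\lambda=\sigma-1,\qquad\mu=\sigma+1,\qquad\eta=\sigma^2+1,\qquad\nu=\mu\eta.
\]
Then $1,\mu,\eta,\nu$ is a $\Z_2$-basis, which $\lambda$ maps to $\mu-2,\ \eta-2,\ \nu-2\eta,\ 0$. Define $\Lambda$-lattices $X_l\subset\Q_2\otimes\Lambda$ by $X_{l+4}=2X_l$ and the $\Z_2$-bases
\begin{gather*}
X_1=\langle2,\mu,\eta,\nu\rangle,\qquad X_2=\langle2,2\mu,\eta,\nu\rangle,\qquad X_3=\langle2,2\mu,2\eta,\nu\rangle,\\
X_4=\langle4,2\mu,2\eta,\nu\rangle\ \text{ in Type I},\qquad X_4=\langle2,2\mu,2\eta,2\nu\rangle\ \text{ in Type II}.
\end{gather*}
Each $X_{l+1}$ has index $2$ in $X_l$, so $\lambda X_l\subseteq X_{l+1}$.

The intervals $J_l$ partition $\Z$, as do the $\bar J_l$. Define the \emph{levels} $\ell(m)$ and $\bar\ell(m)$ of an integer $m$ by $m\in J_{\ell(m)}\cap\bar J_{\bar\ell(m)}$. Both are nonincreasing in $m$, and $0\le b_3\le8e$ gives
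\begin{equation}\label{levels}
\ell(m)\le\bar\ell(m)\le\ell(m)+4.
\end{equation}
The set $J=J_1\cup\dots\cup J_4$ consists of $e$ consecutive integers. For $m\in J$ the position $(\ell(m),\bar\ell(m))$ in Table 1 is never blank. This follows from \eqref{levels} together with $a\le\bar c$ and $b\le\bar d$ (as $b_3\ge2b_2$) and, in Type I, $c\le\bar b-e$ (by \eqref{I}).

In Type II we also need three pairs inside $\Lambda\oplus\Lambda$:
\[
\begin{array}{ll}
E_1=\bigl((X_2\oplus X_3)+\Z_2(\mu,\eta),\ X_4\oplus X_6\bigr)&\text{replacing }(X_1,X_4)\oplus(X_3,X_6),\\[2pt]
E_2=\bigl((X_2\oplus X_4)+\Z_2(\mu,\nu),\ X_4\oplus X_7\bigr)&\text{replacing }(X_1,X_4)\oplus(X_4,X_7),\\[2pt]
E_3=\bigl(X_2\oplus X_4,\ (X_6\oplus X_7)+\Z_2(2\mu,2\eta)\bigr)&\text{replacing }(X_2,X_5)\oplus(X_4,X_7).
\end{array}
\]

\begin{prop}\label{dec}
Form the pair $\bigoplus_{m\in J}(X_{\ell(m)},X_{\bar\ell(m)})$. In Type II, make the replacement by $E_j$ exactly $h_j$ times, for $j=1,2,3$. The result, tensored with $W$, is isomorphic to $(N,\bar N)$.
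\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{dec}]
For $s=3$, apply Lemma \ref{pair}. As Appendix A shows, the pair $(X_l,X_{l'})$ contributes the entry $(l,l')$ of Table 1, and $E_1,E_2,E_3$ contribute $\cH_1\cL,\cH_1\cG,\cI_2\cG$. The number of copies of $\cR_3$ is fixed by the rank.

For $s=2$, use $2i$ in place of $i$, so that $N=\euP_2^i$. No $E_j$ occurs, because $\bar N=2N$. So $N\cong W\otimes\bigoplus_{l=1}^4X_l^{|J_l|}$. By Appendix A, the lattices $X_1,X_2,X_3$ are $\cH,\cI,\cL$, and $X_4$ is $\cM$ or $\cG$ according to the type. Adding $(b_1+b_2)/2$ to $a,b,c,d$ gives $n_3,n_2,n_1,n_0$. Hence $N\cong W\otimes\euM_2$.
\end{proof}

A \emph{frame} is a basis $(\alpha_m)_{m\in J}$ of $K_2$ over $T\otimes\Lambda$, extended to all $m$ by $\alpha_{m+e}=2\alpha_m$. Its \emph{standard pair} is
\[
N^0=\bigoplus_{m\in J}WX_{\ell(m)}\alpha_m,\qquad\bar N^0=\bigoplus_{m\in J}WX_{\bar\ell(m)}\alpha_m.
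\]
The given bases of the $X_l$ provide \emph{standard bases} of these lattices. By the definition of the $J_l$, the lattice $N^0$ is the $W$-span of
\begin{equation}\label{span}
\alpha_m\ (m\ge a),\qquad\mu\alpha_m\ (m\ge b),\qquad\eta\alpha_m\ (m\ge c),\qquad\nu\alpha_m\ (m\ge d).
\end{equation}
On the other hand, the numbers
\begin{equation}\label{vals}
b_2+4m,\qquad b_2+2b_1+4m,\qquad2b_2+4m,\qquad2b_2+2b_1+4m
\end{equation}
represent each integer exactly once. Elements with these valuations lie in $N$ precisely when $m\ge a,b,c,d$ respectively. Both statements also hold with bars.

We write $y=y_2$ and $\delta=2y-1$. Then $\delta$ is a unit and $\sigma^2\delta=-\delta$, so $K_2=K_1\oplus K_1\delta$. Since $v(y)=-b_2$ is odd,
\begin{equation}\label{split}
K_2(x)=K_1(x)\oplus K_1(x+b_2)\,y.
\end{equation}

\subsection{The Galois Module Structure in Type I}
We construct a frame with $(N,\bar N)=(N^0,\bar N^0)$. Choose $\gamma_m\in K_1$ with $v(\gamma_m)=2b_2+4m$ and $\gamma_{m+e}=2\gamma_m$. By \eqref{shift}, the $\gamma_m$ and $\mu\gamma_m$ form a valuation system of $K_1$. Define two $T$-linear operators on $K_1$ by
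\[
\sigma_0\gamma_m=\mu\gamma_m-\gamma_m,\qquad\sigma_0(\mu\gamma_m)=\mu\gamma_m-2\gamma_m,\qquad\text{and}\qquad\sigma_1z=\sigma(z\delta)/\delta.
\]
Both have square $-1$, and both are close to $\sigma$. The difference $\sigma_0-\sigma$ kills $\gamma_m$ and sends $\mu\gamma_m$ to $-2\gamma_m$, so it raises valuations by at least $4e-2b_1$. The difference $\sigma_1-\sigma$ sends $z$ to $2(\sigma z)(\lambda y)/\delta$, so it raises valuations by $4e-b_2+b_1$. Both numbers are at least $6e-3b_2/2>0$, the first by \eqref{I} and the second because $b_2+2b_1>4e$. Since $b_3\ge b_2+4e$, both differences map
\[
P=K_1((i+b_3)/2+b_2)\qquad\text{into its sublattice}\qquad Q=K_1(i/2+8e).
\]

Thus each of $\sigma_0,\sigma_1$ makes $P$ a free module of rank $e$ over the discrete valuation ring $W[\sqrt{-1}]$, and they induce the same structure on $P/Q$. By Lemma \ref{cover} there is a $W$-linear automorphism $\phi$ of $P$ with
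\[
\phi\sigma_0=\sigma_1\phi,\qquad\phi(z)\equiv z\bmod Q\quad(z\in P).
\]
Extend $\phi$ to $K_1$ by $T$-linearity. Define a $T$-linear automorphism $\Phi$ of $K_2$ by $\Phi(z'+z\delta)=z'+\phi(z)\delta$ for $z,z'\in K_1$. Then
\[
\Phi(zy)=\tfrac12\bigl(z+\phi(z)\delta\bigr)=\phi(z)\,y+\tfrac12\bigl(z-\phi(z)\bigr).
\]
Let $x$ be $(i+b_3)/2$ or $i/2+4e$. Then $K_1(x+b_2)$ lies between $Q$ and $P$, so $\phi$ maps it onto itself. Also $\frac12Q\subseteq K_1(x)$. By \eqref{split}, $\Phi$ maps $K_2(x)$ onto itself. So $\Phi$ preserves $\bar N$ and $2N$, and hence $N$.

Put $\alpha_m=\Phi(\gamma_my)$. Since $(\sigma_1+1)\phi(\gamma_m)=\phi((\sigma_0+1)\gamma_m)=\phi(\mu\gamma_m)$, the map $\Phi$ sends
\[
\gamma_my,\quad(\mu\gamma_m)y,\quad\gamma_m,\quad\mu\gamma_m\qquad\text{to}\qquad\alpha_m,\quad\mu\alpha_m,\quad\eta\alpha_m,\quad\nu\alpha_m.
\]
The elements on the left form a valuation system with the valuations \eqref{vals}. Therefore $(\alpha_m)$ is a frame, and \eqref{span} gives $N^0=\Phi N=N$ and $\bar N^0=\Phi\bar N=\bar N$. This proves Proposition \ref{dec} in Type I.

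\subsection{The Galois Module Structure in Type II}
Here $J=[a-e,a)$. We have $S\subseteq J_1$ and $\bar S\subseteq\bar J_5$, so both sets lie in $J$ (for $\bar S$, use $a\le\bar b$ and $\bar w-e\le a$). By \eqref{II}, $w\le\bar d$. With \eqref{levels} this gives
\begin{equation}\label{S45}
\bar\ell(m)\in\{4,5\}\qquad(m\in S).
\end{equation}

\begin{lem}\label{error}
For $m\in J$, let $\alpha_m\in K_2$ have valuation $b_2+4m$.
\begin{enumerate}
\item There is $\xi_m\in K_1$ with $v(\mu\alpha_m+\xi_m)=b_2+2b_1+4m$. Any such element has $v(\xi_m)=b_2+b_1+4m$.
\item The $\alpha_m$ form a frame. Writing $\mu\alpha_m+\xi_m$ for $\mu\alpha_m$ turns the standard bases of $N^0$ and $\bar N^0$ into bases of $N$ and $\bar N$.
\item The term $\xi_m$ may be deleted from the basis of $N$ if $m\notin S$, and from that of $\bar N$ if $m\notin\bar S$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{shift}, $v(\mu\alpha_m)=b_2+b_1+4m$, while $\eta\alpha_m$ and $\nu\alpha_m$ have the last two valuations in \eqref{vals}. Write $\mu\alpha_m=zy-\xi_m$ with $z,\xi_m\in K_1$. Parity gives $v(\xi_m)=v(\mu\alpha_m)$. Applying $\eta$ gives $z=\nu\alpha_m+2\xi_m$. Since $b_1+b_2<4e$, we get $v(z)=v(\nu\alpha_m)$, so $v(zy)=b_2+2b_1+4m$. This exceeds $v(\mu\alpha_m)$, and (1) follows.

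Extend the indexing by $\alpha_{m+e}=2\alpha_m$ and $\xi_{m+e}=2\xi_m$. The elements $\alpha_m$, $\mu\alpha_m+\xi_m$, $\eta\alpha_m$, $\nu\alpha_m$ form a valuation system with the valuations \eqref{vals}, and those of the last two kinds form one for $K_1$. This gives (2). The basis of $N$ contains $\mu\alpha_m+\xi_m$ for $b\le m<b+e$, and $\xi_m\in N\cap K_1$ once $m\ge w$. The same holds with bars. This gives (3).
\end{proof}

\subsubsection{The case $b_2>3b_1$}
Let $t=(b_2-b_1)/4$, an integer greater than $b_1/2$. Then
\[
w=c+t,\qquad\bar w=\bar c+t,\qquad p=\bar b+t-e,\qquad q=\bar w+t-e,\qquad r=d+t.
\]
We need three facts about levels.
\begin{enumerate}
\item[(a)] We have $m\in S$ if and only if $\ell(m)\le1$ and $\ell(m-t)\ge3$, and then both are equalities. Likewise $m\in\bar S$ if and only if $\bar\ell(m)\le5$ and $\bar\ell(m-t)\ge7$, and then both are equalities.
\item[(b)] If $m\in\bar S$, then $\ell(m-t)\in\{3,4\}$.
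\item[(c)] Neither $J_3$ nor $\bar J_5$ contains two integers that differ by $t$.
\end{enumerate}
Fact (a) follows from $w=c+t$, $w\le a$ and $d+t\le b$, with their barred versions. Fact (b) follows from (a), \eqref{levels} and the inequality $a\le\bar b-t$, which holds by \eqref{II}. For (c), each of the two intervals has at most $\up{b_1/2}\le t$ elements.

Choose $\alpha_m$ and $\xi_m$ as in Lemma \ref{error}, by descending induction on $m\in J$. Whenever $m$ and $m-t$ both lie in $J$, take $\alpha_{m-t}=\xi_my$. This has the required valuation, and
\begin{equation}\label{rel1}
\xi_m=\eta\alpha_{m-t}.
\end{equation}
Draw an arrow $m\to m-t$ for each $m\in S\cup\bar S$. By (a) and (b) this defines a graph on $J$, and its components are paths. By Lemma \ref{error} and \eqref{rel1}, the pair $(N,\bar N)$ is a direct sum over these components. From now on $N,\bar N,N^0,\bar N^0$ denote the summands belonging to one component.

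Suppose that $m\to m'\to m''$. The middle vertex has $\ell(m')\ge3$ by (a) and (b), so $m'\in\bar S\setminus S$. Then $\bar\ell(m')=5$, so $m\in S\setminus\bar S$ by (a). Hence a component has at most two arrows, and it meets each of $S$ and $\bar S$ at most once.

For an arrow $m\to m-t$, let $g_m$ be the $T\otimes\Lambda$-automorphism that sends $\alpha_m$ to $\alpha_m+\lambda\alpha_{m-t}$ and fixes the rest of the frame. Since $\lambda X_2\subseteq X_3$ and $\lambda\mu\equiv\eta\bmod X_3$,
\[
g_m(X_1\alpha_m+X_3\alpha_{m-t})=X_2\alpha_m+X_3\alpha_{m-t}+\Z_2(\mu\alpha_m+\eta\alpha_{m-t}).
\]
So $N=g_mN^0$ if the component contains an element $m$ of $S$, and otherwise $N=N^0$. Multiplying the display by $2$ gives the same statement for $\bar N$ and $\bar S$. Moreover, because $\lambda X_l\subseteq X_{l+1}$,
\begin{equation}\label{keep}
g_mN^0=N^0\quad\text{if }\ell(m-t)\le\ell(m)+1,
\end{equation}
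and likewise with bars. A component without arrows is a standard pair. We examine the others.

\smallskip
\noindent\emph{One arrow, $m\to m'$.} If $m\in S\cap\bar S$, then $g_m$ carries $(N^0,\bar N^0)$ to $(N,\bar N)$.

If $m\in S\setminus\bar S$, then \eqref{S45} and (a) give $\bar\ell(m)\ge4$ and $\bar\ell(m')\le6$. By \eqref{keep}, $g_m$ again carries the standard pair to $(N,\bar N)$, unless $(\bar\ell(m),\bar\ell(m'))=(4,6)$. In that event the pair is $W\otimes E_1$.

If $m\in\bar S\setminus S$, then (b) and (a) give $\ell(m')\le4$ and $\ell(m)\ge2$. So $g_m$ carries the standard pair to $(N,\bar N)$, unless $(\ell(m),\ell(m'))=(2,4)$. In that event the pair is $W\otimes E_3$.

\smallskip
\noindent\emph{Two arrows, $m\to m'\to m''$.} By (a), (b), (c) and \eqref{S45}, the three vertices have levels
\begin{equation}\label{three}
\ell=1,3,4\qquad\text{and}\qquad\bar\ell=4,5,7.
\end{equation}
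Put $g=g_m$ and $g'=g_{m'}$. By \eqref{keep}, $g'$ preserves $N^0$ and $g$ preserves $\bar N^0$. So $N=gg'N^0$ and $\bar N=g'g\bar N^0$. The pair is therefore isomorphic to $(\kappa N^0,\bar N^0)$, where $\kappa=(g'g)^{-1}gg'$. This commutator fixes $\alpha_{m'}$ and $\alpha_{m''}$ and sends $\alpha_m$ to $\alpha_m-\lambda^2\alpha_{m''}$. Now $\lambda^2X_2\subseteq X_4$ and $-\lambda^2\mu\equiv\nu\bmod X_4$. So $m$ and $m''$ together give $W\otimes E_2$, and $m'$ gives its standard summand.

\smallskip
\noindent\emph{Counting.} Copies of $E_2$ correspond to the $m\in S$ with $m-t\in\bar S$, that is, to $S\cap[p,q)$. Copies of $E_1$ correspond to the $m\in S$ with $\bar\ell(m)\le4$ and $\bar\ell(m-t)\ge6$, that is, to $S\cap[\bar a-e,p)$. Copies of $E_3$ correspond to the $m\in\bar S$ with $\ell(m)\le2$ and $\ell(m-t)\ge4$, that is, to $\bar S\cap[c,r)$. In the last two cases the stated conditions suffice: by (a) they exclude $m\in S\cap\bar S$, and by \eqref{three} they exclude a component with two arrows. This proves Proposition \ref{dec} for $b_2>3b_1$.

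\subsubsection{The case $b_2=3b_1$}
Now $5b_1<4e$ and $b_3\ge8b_1$, and
\[
w=d+b_1,\qquad p=\bar a-e,\qquad q=\bar c+b_1-e,\qquad r=c.
\]
So $h_1=h_3=0$, and $h_2$ is the size of $U=S\cap[p,q)$. Every element of $\bar S$ is less than $p$, so $U\cap\bar S=\emptyset$.

We first arrange that $\xi_m\in K_0$. Since $\eta\lambda y=0$, we have $\lambda y=-z\delta$ with $z\in K_1$ and $v(z)=-2b_1$. The element $\theta=zy$ has valuation $-5b_1\equiv b_2\bmod4$, and $(\sigma^2-1)\theta=\lambda y$. So $y-\mu\theta\in K_0$. As $v(y)=v(\theta)+2b_1$, in Lemma \ref{error} we may take
\[
\alpha_m=f_m\theta,\qquad\xi_m=f_m(y-\mu\theta),
\]
with any $f_m\in K_0$ of the right valuation. Note that $\nu\theta$ is a unit of $K_0$. Choose the $f_m$ by descending induction, with $f_{m-b_1}=\xi_m/(\nu\theta)$ whenever $m$ and $m-b_1$ lie in $J$. This has the right valuation, and
\begin{equation}\label{rel2}
\xi_m=\nu\alpha_{m-b_1}.
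\end{equation}

For $m\in(S\cup\bar S)\setminus U$ put $\alpha_m'=\alpha_m+\xi_my_1$. For the other $m\in J$ put $\alpha_m'=\alpha_m$. Consider an index at which a change is made. Then $\mu\alpha_m'=\mu\alpha_m+\xi_m$ and $v(\xi_my_1)=2b_1+4m$. Since $b_1<e$, the element $\eta\alpha_m'=\eta\alpha_m+2\xi_my_1$ has the same valuation as $\eta\alpha_m$. So the $\eta\alpha'_m$ and $\nu\alpha'_m$ still give a valuation system of $K_1$.

We claim that whenever $2^j\alpha_m$ lies in $N$ or in $\bar N$, so does $2^j\xi_my_1$. As $m<a$, only $j\ge1$ matters. We have $m+e\ge\bar b\ge c+b_1$, which gives $2\xi_my_1\in N$ and hence $4\xi_my_1\in\bar N$. If $2\alpha_m\in\bar N$, then $m\ge p$. So $m\in S\setminus U$, whence $m\ge q$, and this says that $2\xi_my_1\in\bar N$. The claim is proved.

By the claim we may use $\alpha'_m,\eta\alpha'_m,\nu\alpha'_m$ in place of $\alpha_m,\eta\alpha_m,\nu\alpha_m$ in the bases of Lemma \ref{error}(2). So $(\alpha'_m)$ is a frame. By Lemma \ref{error}(3), its standard bases are bases of $N$ and $\bar N$, except that for $m\in U$ the basis of $N$ contains $\mu\alpha'_m+\xi_m$ in place of $\mu\alpha'_m$.

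Let $m\in U$ and $m'=m-b_1$. By \eqref{S45} and $m\ge p$, the levels of $m$ are $(1,4)$. We have $\bar a-b_1-e\le m'<\min(d,\bar c-e)$ and $\bar a-b_1\ge\max(a,\bar d)$. So the levels of $m'$ are $(4,7)$. In particular $m'\in J\setminus(S\cup\bar S)$, and \eqref{rel2} reads $\xi_m=\nu\alpha'_{m'}$. Hence $m$ and $m'$ together give a summand $W\otimes E_2$, and all remaining indices give their standard summands. This completes the proof of Proposition \ref{dec}, and of Theorem \ref{main}.\qed

\appendix
\section{The Modules}

\noindent\emph{Irreducibles.} The module $\cR_j$ is $\Z_2[\zeta_{2^j}]$, on which $\sigma$ acts as the primitive root of unity $\zeta_{2^j}$.

\smallskip
\noindent\emph{$\Z_2[C_4]$-modules.} Each of the next five modules has generators $\gb,\gc,\gd$, with the relation $\lambda\gd=0$ and the values of $\mu\gc$ and $\eta\gb$ shown.
\[
\begin{array}{c|cc|ll}
&\mu\gc&\eta\gb&\text{lattice}&(\gb,\gc,\gd)\\\hline
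\cH&\gd&\gd&X_1&(\mu,\ \eta,\ \nu)\\
\cI&\gd&0&X_2&(2-\eta,\ \eta,\ \nu)\\
\cL&0&\gc+\gd&X_3&(2,\ 2\eta-\nu,\ \nu)\\
\cM&0&0&X_4\text{ (Type I)}&(2\mu-\nu,\ 2\eta-\nu,\ \nu)\\
\cG&\gd&\gc&X_4\text{ (Type II)}&(2,\ 2\eta,\ 2\nu)
\end{array}
\]
In each row the listed elements satisfy the relations and generate the lattice. The module is spanned over $\Z_2$ by $\gb,\lambda\gb,\gc,\gd$, so it is isomorphic to that lattice. Note that $\cI=\cR_2\oplus\Z_2[C_2]$, $\cM=\cR_2\oplus\cR_1\oplus\cR_0$ and $\cG\cong\Lambda$.

\smallskip
\noindent\emph{$\Z_2[C_8]$-modules.} The definitions below use the notation of \S2.1. Beside each is a pair $(N,\bar N)$ and a minimal generating set of $\bar N/2N$. By the preceding table, these generators are congruent modulo $2N$ to the elements in the definition. So Lemma \ref{pair} attaches the module to the pair.
\[
\begin{array}{l|l|l}
\text{module}&\text{pair}&\text{generators}\\\hline
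\cH_{1,2}=[\cH;\lambda\gb+\gc,\ \gd]&(X_1,X_3)&2,\ \nu\\
\cH_1=[\cH;\lambda\gb+\gc]&(X_1,X_4),\text{ Type II}&2\\
\cH_2=[\cH;\gd]&(X_1,X_4),\text{ Type I}&\nu\\
\cI_1=[\cI;\gb+\gc]&(X_2,X_4),\text{ Type II}&2\\
\cI_2=[\cI;\lambda\gb+\gd]&(X_2,X_5)&2\mu\\
\cL_1=[\cL;\gb]&(X_3,X_4),\text{ Type II}&2\\
\cL_2=[\cL;\lambda\gb]&(X_3,X_5)&2\mu\\
\cL_3=[\cL;\gc+\gd]&(X_3,X_6)&2\eta\\
\cM_1=[\cM;\lambda\gb+\gc+\gd]&(X_4,X_7),\text{ Type I}&4\\
\cG_1=[\cG;\gb]&(X_4,X_4),\text{ Type II}&2\\
\cG_2=[\cG;\lambda\gb]&(X_4,X_5),\text{ Type II}&2\mu\\
\cG_3=[\cG;\gc]&(X_4,X_6),\text{ Type II}&2\eta\\
\cG_4=[\cG;\gd]&(X_4,X_7),\text{ Type II}&2\nu
\end{array}
\]
A pair $(X_l,X_{l+4})$ needs no generator and contributes $X_l$ itself.

\smallskip
\noindent\emph{Hybrids.} Start with $\cL$ or $\cG$, with generators $\gb',\gc',\gd'$. Adjoin $\ga,\gb,\gc,\gd$ subject to
\[
\lambda\gd=0,\qquad\mu\gc=\gd,\qquad(\sigma^4+1)\ga=\lambda\gb+\gc,\qquad
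\eta\gb=\begin{cases}\gd+\gc'+\gd'&\text{for }\cL,\\ \gd+\gd'&\text{for }\cG.\end{cases}
\]
The results are $\cH_1\cL$ and $\cH_1\cG$. To match them with $E_1$ and $E_2$, let $\xi=\eta$ and $\xi=\nu$ respectively. Take $\gb',\gc',\gd'$ in the second coordinate, and put
\[
\gb=(\mu,\xi),\qquad\gc=(\eta,\lambda\xi),\qquad\gd=(\nu,0).
\]
These six elements generate $N$ and satisfy the relations not involving $\ga$. By rank there are no further relations. Since $2N$ contains $(2\mu,2\xi)$, the module $\bar N/2N$ is generated by $(2,0)=\gc-\lambda\gb\equiv\lambda\gb+\gc$, as required.

The new module is
\[
\cI_2\cG=[\cI\oplus\cG;\ \lambda\gb+\gd+\gc'],
\]
where primes mark the generators of $\cG$. It is attached to $E_3$, for which $\bar N/2N$ is generated by $(2\mu,2\eta)\equiv\lambda\gb+\gd+\gc'$.

\smallskip
\noindent\emph{Indecomposability.} The lattices $\cH,\cL,\cG$ are indecomposable, since none is stable under any of the primitive idempotents $\nu/4$, $(2\eta-\nu)/4$, $1-\eta/2$. They are distinct: only $\cL$ has decomposable $\sigma^2$-fixed part, and only in $\cG$ is that part the image of $\eta$. The maps $(x,x')\mapsto(x,x'+\lambda x)$ and $(x,x')\mapsto(x,x'+\eta x)$ show that the two lattices of $E_1$, $E_2$, $E_3$ are isomorphic to
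\[
\cH\oplus\cL\text{ and }\cG\oplus\cI,\qquad\cH\oplus\cG\text{ and }\cG\oplus\cL,\qquad\cI\oplus\cG\text{ and }\cH\oplus\cL.
\]

Suppose that one of our modules $[N;x]$ decomposes. Its quotient by $N$ is $\cR_3$, so some indecomposable summand $B$ is fixed by $\sigma^4$. Then $(B,2B)$ is a summand of $(N,\bar N)$. But $N$ and $\bar N$ have a common summand in only two cases. One is the group ring $\cG_1$, which is indecomposable. The other is $\cH_1\cG$ with $B=\cG$, which is excluded because $\nu N\subseteq\bar N$ in $E_2$. Finally, a decomposition of $\cH_{1,2}$ would split off $\cR_3$, because $\cH$ is indecomposable. Then $\bar N/2N$ would be cyclic, which it is not.

So the four $\cR_j$, the modules $\Z_2[C_2],\cG,\cH,\cL$, and the sixteen modules just defined are indecomposable. The fixed part $\cI\oplus\cG$ distinguishes $\cI_2\cG$ from the other twenty-three.

\section{The Multiplicities by Case}
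Let the breaks be odd and put $\Delta=b_3+2b_2-8e$. Elder's cases are as follows.
\begin{itemize}
\item Type I divides into $A$ ($3b_2+4b_1>12e$) and $B$ ($3b_2+4b_1<12e$).
\item Type II with $b_2+4b_1>4e$ divides into $C$ ($\Delta>4b_1$) and $D$ ($\Delta<4b_1$).
\item Type II with $b_2+4b_1<4e$ divides into $E$ ($\Delta>4b_1$), $F$ ($0<\Delta<4b_1$), $G$ ($-4b_1<\Delta<0$) and $H$ ($\Delta<-4b_1$).
\end{itemize}
Theorem \ref{breaks} gives $b_3=b_2+4e$ in $A$--$D$, and $2b_2+4b_1\le b_3\le8e-4b_1$ in $E$--$H$. Comparing numerators then orders the endpoints of the $J_l$ and $\bar J_l$ as below, where $x^\pm=x\pm e$. In step (1) of the construction of $\euM_3$, the multiplicity of each module is its right neighbor minus its left neighbor.
{\small\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccccccc}
A&b&\cH&\bar d&\cH_2&d^+&\cM&\bar a^-&\cM_1&a&\cL&\bar c&\cL_3&c^+&\cI&\bar b&\cI_2&b^+\\
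B&b&\cH&\bar d&\cH_2&\bar a^-&\cH_{1,2}&d^+&\cM_1&a&\cL&\bar c&\cL_3&c^+&\cI&\bar b&\cI_2&b^+\\
C&b&\cH&\bar a^-&\cH_1&\bar d&\cH_{1,2}&a&\cG_4&d^+&\cL&\bar c&\cL_3&c^+&\cI&\bar b&\cI_2&b^+\\
D&b&\cH&\bar a^-&\cH_1&\bar d&\cH_{1,2}&a&\cG_4&d^+&\cL&\bar c&\cL_3&\bar b&\cL_2&c^+&\cI_2&b^+\\
E&b&\cH_1&a&\cG&\bar d&\cG_4&\bar c&\cG_3&d^+&\cL_3&c^+&\cI&\bar b&\cI_2&\bar a&\cI_1&b^+\\
F&b&\cH_1&a&\cG&\bar d&\cG_4&\bar c&\cG_3&d^+&\cL_3&\bar b&\cL_2&c^+&\cI_2&\bar a&\cI_1&b^+\\
G&b&\cH_1&a&\cG&\bar d&\cG_4&\bar c&\cG_3&\bar b&\cG_2&d^+&\cL_2&\bar a&\cL_1&c^+&\cI_1&b^+\\
H&b&\cH_1&a&\cG&\bar d&\cG_4&\bar c&\cG_3&\bar b&\cG_2&\bar a&\cG_1&d^+&\cL_1&c^+&\cI_1&b^+
\end{array}
\]}
Step (2) makes no replacement in $A$, $B$, $G$ or $H$. In the other cases:
\[
\begin{array}{c|ccccc}
&C&D&E&F,\ \Delta>2b_1&F,\ \Delta<2b_1\\\hline
h_1&w+e-\bar a&p+e-\bar a&w-b&p-b&0\\
h_2&0&w-p&0&w-p&q-b\\
h_3&r+e-\bar b&r-c&\bar w-\bar b&\bar w-e-c&0
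\end{array}
\]

Columns $A$, $B$ and $H$ of \cite[Table 2]{Eld06} agree with this. So does column $G$, once its entry for $\cL_2$ is read as $\bar a-d-e$. Columns $C$ and $E$ are what one obtains by omitting the third replacement. Columns $D$ and $F$ omit it too, and also differ in other entries, including the multiplicity of $\cH_1\cG$.

We have also corrected some misprints in \cite{Eld06}. The letters $\cG$ and $\cM$ are interchanged in its formula (1.2). The factor $\lambda$ is missing from the relation for $\cI_2$, and from the text (but not the diagram) for $\cM_1$. The lower bound for $b_3$ in Case $F$ of its \S1.1.1 should be $8e-2b_2$. The factor $f$ in the multiplicity of $\cR_3$ should be $1$.

\begin{thebibliography}{RVM90}

\bibitem[CR90]{CR} C.~W. Curtis and I.~Reiner. \emph{Methods of Representation Theory}, Vol.~I. Wiley, New York, 1990.

\bibitem[Eld95]{Eld95} G.~G. Elder. Galois module structure of ideals in wildly ramified cyclic extensions of degree $p^2$. \emph{Ann. Inst. Fourier}, 45(3):625--647, 1995. Errata, 48(2):609--610, 1998.

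\bibitem[Eld02]{Eld02} G.~G. Elder. On Galois structure of the integers in cyclic extensions of local number fields. \emph{J. Th\'eor. Nombres Bordeaux}, 14(1):113--149, 2002.

\bibitem[Eld06]{Eld06} G.~G. Elder. The Galois structure of ambiguous ideals in cyclic extensions of degree 8. arXiv:math/0602060, 2006. All references are to this version.

\bibitem[EM94]{EM} G.~G. Elder and M.~L. Madan. Galois module structure of the integers in wildly ramified cyclic extensions. \emph{J. Number Theory}, 47(2):138--174, 1994.

\bibitem[Fon71]{Fon} J.-M. Fontaine. Groupes de ramification et repr\'esentations d'Artin. \emph{Ann. Sci. \'Ec. Norm. Sup.}, 4:337--392, 1971.

\bibitem[HR62]{HR} A.~Heller and I.~Reiner. Representations of cyclic groups in rings of integers, I and II. \emph{Ann. of Math.}, 76:73--92, 1962, and 77:318--328, 1963.

\bibitem[Jak75]{Jak} A.~V. Jakovlev. Classification of $2$-adic representations of an eighth-order cyclic group. \emph{J. Soviet Math.}, 3(5):654--680, 1975.

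\bibitem[Miy95]{Miy} Y.~Miyata. On the Galois module structure of ideals and rings of all integers of $p$-adic number fields. \emph{J. Algebra}, 177(3):627--646, 1995.

\bibitem[Noe32]{Noe} E.~Noether. Normalbasis bei K\"orpern ohne h\"ohere Verzweigung. \emph{J. Reine Angew. Math.}, 167:147--152, 1932.

\bibitem[RVM90]{RVM} M.~Rzedowski-Calder\'on, G.~Villa-Salvador and M.~L. Madan. Galois module structure of rings of integers. \emph{Math. Z.}, 204:401--424, 1990.

\bibitem[Ser79]{Ser} J.-P. Serre. \emph{Local Fields}. Springer, New York, 1979.

\bibitem[Wym69]{Wym} B.~Wyman. Wildly ramified gamma extensions. \emph{Amer. J. Math.}, 91:135--152, 1969.

\end{thebibliography}
\end{document}
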